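# Non-emptiness of Newton strata for arbitrary $G$-bundles on the Fargues–Fontaine curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected reductive group over a $p$-adic field. We give an explicit, non-recursive criterion for two $G$-bundles on the Fargues–Fontaine curve to be related by a modification of type $\mu$. This determines the non-empty Newton strata in the $B_{\mathrm{dR}}^+$-Grassmannian for all $G$, $b$ and $\mu$. For quasi-split $G$, the same criterion determines all Levi bundles that arise from parabolic reductions of a given $G$-bundle.

## 1. Introduction

Let $E/\mathbb Q_p$ be finite, let $\Gamma=\mathrm{Gal}(\bar E/E)$, and let $C$ be a complete algebraically closed extension of $\bar E$. Let $X$ be the schematic Fargues–Fontaine curve of $(E,C^\flat)$. It has a point $\infty$ with completed local ring $B_{\mathrm{dR}}^+$ and uniformizer $t$. For a connected reductive group $G/E$, the $G$-bundles on $X$ are the bundles $\mathcal E_b$ with $b\in B(G)$ [Fa].

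A *modification of type $\mu$* from $\mathcal E$ to $\mathcal E'$ is an isomorphism over $X\setminus\{\infty\}$ such that, in a trivialization of $\mathcal E$ over $B_{\mathrm{dR}}^+$, the lattice of $\mathcal E'$ lies in the Schubert cell
$$G(B_{\mathrm{dR}}^+)\,\mu(t^{-1})\,G(B_{\mathrm{dR}}^+)/G(B_{\mathrm{dR}}^+).$$
We write $\mathcal E\overset{\mu}{\rightsquigarrow}\mathcal E'$ if one exists. For example, $\mathcal O\overset{1}{\rightsquigarrow}\mathcal O(1)$.

**Problem.** For which $(b,b',\mu)$ does $\mathcal E_b\overset{\mu}{\rightsquigarrow}\mathcal E_{b'}$ hold?

Equivalently, one asks when the Newton stratum $\mathrm{Gr}^{b'}_{G,\mu,b}$, or the moduli space of local shtukas lying over it, is non-empty.

### 1.1. Previous results

* For **basic** $b$, the answer is a generalized Kottwitz set. This is due to Rapoport [Ra], Chen–Fargues–Shen [CFS], Shen [Sh] and Viehmann [Vi, Cor. 5.4].
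* For **$\mathrm{GL}_n$ and minuscule $\mu$**, Hong [H3] gave a criterion by induction on $n$. It is explicit when distinct slopes of $b$ differ by more than $1$. Under the same gap hypothesis he treated $\mathrm{GSp}_{2n}$ with minuscule $\mu$ [H4]. The introduction of [H3] records that no explicit parametrization is known for general $b$ and $\mu$.
* A related question, raised in [CT], is **which $G$-bundles are extensions of a given Levi bundle**. For semistable Levi bundles of anti-dominant slope it is answered in [BFH+] and [Vi]. For extensions of two vector bundles, Hong [H2] and Chen–Tong [CT] gave an explicit criterion when one of the two is semistable, and an inductive criterion in general.

We solve the Problem with no hypothesis on $G$, $b$, $b'$ or $\mu$. We also answer the extension question for all quasi-split $G$.

### 1.2. Notation

Let $G$ be quasi-split, with maximal torus and Borel subgroup $T\subset B$ over $E$. Let $\Phi\supset\Phi^+$ be the absolute roots and the positive ones. Put $W=N_G(T)(E)/T(E)$ and $Y=X_*(T)_\Gamma$. We identify $Y_{\mathbb Q}$ with $X_*(T)_{\mathbb Q}^\Gamma$ by averaging.

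Each $\Gamma$-orbit $i$ of simple roots gives an element $\alpha_i^\vee\in Y$, and these elements are linearly independent. For dominant $\mu$, put
$$\Omega(\mu)=\{\lambda\in X_*(T):\ \mu-\lambda_{\rm dom}\text{ is a sum of positive coroots}\}.$$

Let $P=MU$ be a standard parabolic subgroup over $E$, and let $I_M$ be the set of orbits of simple roots of $M$. An $M$-bundle has a degree in
$$\pi_1(M)_\Gamma=Y\Big/\sum_{i\in I_M}\mathbb Z\alpha_i^\vee,$$
normalized by $\deg\mathcal E_b=-\kappa(b)$. To $d\in\pi_1(M)_\Gamma$ we attach two elements.

* The *slope* $s(d)\in Y_{\mathbb Q}$ is the unique rational lift of $d$ that is central in $M$.
* The *floor* $\lfloor d\rfloor\in Y$ is the unique lift of $d$ with $s(d)-\lfloor d\rfloor\in\sum_{i\in I_M}[0,1)\,\alpha_i^\vee$. This is the "best integral approximation" of Hamacher–Viehmann [HV].

A *$(P,d)$-reduction* of a $G$-bundle is a reduction to $P$ whose $M$-bundle is semistable of degree $d$. Every bundle $\mathcal E$ has a unique such reduction for which $s(d)$ is positive on the roots of $U$, its Harder–Narasimhan (HN) reduction. We call this pair $(P,d)$ the *HN datum* of $\mathcal E$, and $\nu(\mathcal E)=s(d)$ its *HN vector*. One has $\nu(\mathcal E_b)=(-\nu_b)_{\rm dom}$.

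Given a second standard parabolic $P'=M'U'$, let
$$W(M,M')=\{v\in W:\ v^{-1}\Phi_M^+\subset\Phi^+,\ v\Phi_{M'}^+\subset\Phi^+\}$$
be the set of minimal representatives for $W_M\backslash W/W_{M'}$. Put $\Psi_v=\Phi_P\cap(-v\Phi_{P'})$, where $\Phi_P$ is the set of roots of $P$. Our condition on $(P,d)$, $(P',d')$ and $\mu$ is the following, with $\mathbb N=\mathbb Z_{\ge0}$:
$$\boxed{\ \exists\, v\in W(M,M'):\quad v\lfloor d'\rfloor-\lfloor d\rfloor\ \in\ \Omega(\mu)+\sum_{\alpha\in\Psi_v}\mathbb N\alpha^\vee\quad\text{in }Y.\ }\tag{$\star$}$$

This is a finite check. Let $\chi$ be the sum of the roots of $U$ minus the sum of the roots of $vU'v^{-1}$. Then $\chi$ vanishes on the coroots of $\Psi_v\cap-\Psi_v$, which generate a subgroup of $Y$. It is positive on the other coroots of $\Psi_v$, so it bounds their coefficients.

### 1.3. Results

**Theorem A.**

1. *Let $G$ be quasi-split, and let $\mathcal E,\mathcal E'$ have HN data $(P,d)$, $(P',d')$. Then $\mathcal E\overset{\mu}{\rightsquigarrow}\mathcal E'$ if and only if $(\star)$ holds.*
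2. *Let $G$ be arbitrary. Choose a basic $b_0\in B(G_{\rm ad})$ whose associated inner form $G^*$ of $G_{\rm ad}$ is quasi-split, and let $\mathcal E^*$ be the $G^*$-bundle $\mathrm{Isom}(\mathcal E_{b_0},\mathcal E_{\rm ad})$. Then $\mathcal E\overset{\mu}{\rightsquigarrow}\mathcal E'$ if and only if $\deg\mathcal E'-\deg\mathcal E=\mu$ in $\pi_1(G)_\Gamma$ and $(\star)$ holds for $\mu_{\rm ad}$ and the HN data of $\mathcal E^*,\mathcal E'^*$.*

The criterion does not depend on $C$, so it also decides non-emptiness of the Newton strata as diamonds.

**Theorem B.** *Let $G$ be quasi-split and let $P_0=M_0U_0$ be a standard parabolic. Let $\mathcal F$ be any $M_0$-bundle, and write its HN datum as $(P\cap M_0,d)$ with $P\subset P_0$ standard. A $G$-bundle with HN datum $(P',d')$ has a $P_0$-reduction with Levi bundle $\mathcal F$ if and only if $(\star)$ holds with $\mu=0$.*

For $\mathrm{GL}_n$, a pair $(P,d)$ is a list of ranks $n_1,\dots,n_r$ and slopes $\lambda_1,\dots,\lambda_r$ with $n_i\lambda_i\in\mathbb Z$. For an HN datum the slopes decrease. Write $n'_j,\lambda'_j$ $(1\le j\le r')$ for the list of $(P',d')$.

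Call $S\subset\{1,\dots,r\}\times\{1,\dots,r'\}$ a *staircase* if $(i,j)\in S$, $i'\ge i$ and $j'\le j$ imply $(i',j')\in S$. Given a matrix $(n_{ij})$, let $p_i(S)$ be the sum of its entries in row $i$ that lie in $S$. Define $q_j(S)$ likewise for column $j$, and put $n(S)=\sum_ip_i(S)$.

**Theorem C.** *For $\mathrm{GL}_n$ and $\mu=(\mu_1\ge\dots\ge\mu_n)$, condition $(\star)$ holds if and only if $\sum n'_j\lambda'_j-\sum n_i\lambda_i=\sum\mu_a$ and there is a matrix $(n_{ij})$ over $\mathbb N$, with row sums $n_i$ and column sums $n'_j$, such that every staircase $S$ satisfies*
$$\sum_j\lceil\lambda'_j\,q_j(S)\rceil-\sum_i\lfloor\lambda_i\,p_i(S)\rfloor\ \le\ \mu_1+\dots+\mu_{n(S)}.\tag{1}$$

In particular, Theorems B and C give a non-inductive criterion for the existence of an exact sequence $0\to\mathcal D\to\mathcal E\to\mathcal F\to0$ with three given vector bundles. The rows are the HN pieces of $\mathcal D$ followed by those of $\mathcal F$, the columns are the HN pieces of $\mathcal E$, and $\mu=0$.

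**Corollary D.**

1. *For every $G$, $b$ and $b'$, the Newton stratum meets the Schubert variety $\mathrm{Gr}_{G,\le\mu}$ if and only if it meets the open cell $\mathrm{Gr}_{G,\mu}$.*
2. *If $G$ is quasi-split and $\mathcal E\overset{\mu}{\rightsquigarrow}\mathcal E'$, then $(\nu(\mathcal E')-\nu(\mathcal E))_{\rm dom}\le\mu^\diamond$, where $\mu^\diamond$ is the Galois average of $\mu$.*

Part 2 is an analogue of Lidskii's eigenvalue inequality. It is not sufficient, even together with the degree condition (Example 7.2).

### 1.4. Method

Our argument has parallels with Hong's classification of quotient bundles [H1], which builds on [BFH+]. There, maps $\mathcal E\to\mathcal F$ are stratified by their image $\mathcal Q$. On each stratum the problem splits into two independent conditions: $\mathcal Q$ is a quotient of $\mathcal E$, and $\mathcal Q$ is a subsheaf of $\mathcal F$. Existence then comes from a dimension count, organized by changing slopes one step at a time.

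A modification has full rank, so its own image gives no information. We stratify instead by the images of all the HN subbundles of $\mathcal E$ in all the HN quotients of $\mathcal E'$. The ranks of these images are encoded by $v$, and $\mathcal Q$ is replaced by a pair of bundles for the Levi subgroup $L=M\cap vM'v^{-1}$.

The problem again splits into independent conditions (§5). A stepwise dimension count shows that both $L$-bundles may be taken semistable (§3). Only their degrees remain, and this removes the recursion.

Stratifying pairs of reductions by generic relative position is standard in the theory of Eisenstein series; see [BG], [Sc], and, for Eisenstein series on $X$, [HHS]. The necessity half of our proof is an integral version of the slope comparison in [Sc, §4.4].

## 2. Preliminaries

### 2.1. Results used

Let $H$ be a quasi-split connected reductive group over $E$.

**(F1)** [Ko], [Fa]. A bundle is determined by its degree and HN vector; this holds for any reductive group. It is semistable if and only if its HN vector is central. There is exactly one semistable $H$-bundle of each degree. A semistable Levi bundle of degree $e$ induces an $H$-bundle with HN vector $s(e)_{\rm dom}$. If a semistable $H$-bundle has a reduction to a standard parabolic $R$ with Levi bundle of degree $e$, then $\langle\omega,e\rangle\le0$ for each $\Gamma$-invariant dominant character $\omega$ of $R/Z_H$.

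**(F2)** [Fa], [An, Thm. 6.5]. Every $H$-bundle is trivial at the generic point of $X$.

**(F3)** [Vi, §3.1 and Cor. 5.4]. A modification of type $\lambda$ adds the class of $\lambda$ to the degree. For a semistable bundle and any $\lambda$, the locus of semistable modifications in the cell $\mathrm{Gr}_{H,\lambda}$ is open and non-empty.

Every closed point of $X$ is the point $\infty$ for some untilt of $C^\flat$ [FF]. So (F3) applies at every closed point.

**(F4)** [FS, IV.1.19, IV.1.22, V.3.5, V.3.7]. The stack $\mathrm{Bun}_H$ is cohomologically smooth of dimension $0$. A stratum with HN vector $\nu$ is cohomologically smooth of dimension $-\langle2\rho,\nu\rangle$.

Let $R=LN$ be a standard parabolic, and suppose that $s(e)$ is negative on the roots of $N$. Let $\mathcal M$ be the stack of $R$-bundles whose $L$-bundle is semistable of degree $e$. Then $\mathcal M\to\mathrm{Bun}_H$ is cohomologically smooth, hence open. After framing the $L$-bundle, $\mathcal M$ is an iterated torsor under negative Banach–Colmez spaces.

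**(F5)** [MV, Thm. 3.2]. In the affine Grassmannian of a split group over an algebraically closed field of characteristic $0$, the orbit of $\lambda(t^{-1})$ under the loop group of the unipotent radical of a Borel containing $T$ meets the cell of $\mu(t^{-1})$ if and only if $\lambda\in\Omega(\mu)$.

We never need to enlarge $C$. The cell in (F3) and the framed space in (F4) are built from a flag variety or a point by iterated torsors under affine spaces or negative Banach–Colmez spaces. The latter are quotients of spaces $(B_{\mathrm{dR}}^+/t^N)^r$, which are iterated torsors under affine spaces. All these torsors are open maps and are surjective on $C$-points. Hence, in both spaces, every non-empty open subset has a $C$-point.

### 2.2. Lattices

Let $F$ be the function field of $X$. For a closed point $x$, let $\mathcal O_x$ be the completed local ring and $F_x$ its fraction field. The residue field $C_x$ is algebraically closed, and $\mathcal O_x\cong C_x[[t]]$ as an abstract ring.

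Fix embeddings $\bar E\to\mathcal O_x$, using the given one at $\infty$. They split our groups over $\mathcal O_x$. Classes in $\Gamma$-coinvariants do not depend on these choices.

An *$H$-lattice at $x$* is a point of $H(F_x)/H(\mathcal O_x)$; we write $o$ for the base point. By Beauville–Laszlo gluing, an $H$-bundle with a generic trivialization is the same as a family of lattices $(\Lambda_x)$ with $\Lambda_x=o$ for almost all $x$. A modification at $x$ changes only $\Lambda_x$.

Let $R=LN\subset H$ be a parabolic. The Iwasawa decomposition gives a retraction $r_R$ from $H$-lattices to $L$-lattices, sending $nl\cdot o$ to $l\cdot o$. It has the following properties.

* It is equivariant for $R(F_x)\to L(F_x)$, and its fibres are the $N(F_x)$-orbits.
* Retractions are transitive for nested parabolics.
* The standard generic $R$-reduction of $(\Lambda_x)$ extends uniquely over $X$, and its $L$-bundle is $(r_R\Lambda_x)$.

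Torsors under $N$ over $F$ are trivial. So any generic trivialization of the $L$-bundle of an $R$-bundle lifts to the $R$-bundle. By (F2), every $R$-reduction therefore has the form just described.

Let $h_R(\Lambda)\in\pi_1(L)$ be the class of the relative position of $(o,r_R\Lambda)$. By (F3),
$$\deg\,(r_R\Lambda_x)_x=\sum_xh_R(\Lambda_x)\quad\text{in }\pi_1(L)_\Gamma.\tag{2}$$

## 3. Reductions of a semistable bundle

The first lemma is a special case of [Vi, Thm. 1.2], proved for $\mathrm{GL}_n$ in [BFH+]. We recall the dimension count, following [FS, proof of IV.1.23].

**Lemma 3.1.** *Let $R=LN\subset H$ be standard, and let $e\in\pi_1(L)_\Gamma$ have slope negative on the roots of $N$. Then the semistable $H$-bundle whose degree is the image of $e$ has an $(R,e)$-reduction.*

*Proof.* By (F4), the image of $\mathcal M$ in $\mathrm{Bun}_H$ is open and non-empty. Choose a point of it with minimal HN vector $\nu$. By semicontinuity of HN vectors, its stratum is open in $\mathrm{Bun}_H$. Comparing dimensions gives $\langle2\rho,\nu\rangle=0$, so $\nu$ is central. Thus the semistable locus of $\mathcal M$ is open and non-empty, and it has a $C$-point. ∎

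**Proposition 3.2.** *Let $M$ be quasi-split, let $R\subset M$ be a standard parabolic with Levi $L$, and let $\mathcal F$ be the semistable $M$-bundle of degree $d$. For $e\in\pi_1(L)_\Gamma$, the following are equivalent.*

* *(a) $\mathcal F$ has an $R$-reduction whose $L$-bundle has degree $e$.*
* *(b) $e$ is the image of $\lfloor d\rfloor-a$, where $a$ is a sum of positive coroots of $M$.*
* *(c) $\mathcal F$ has an $R$-reduction whose $L$-bundle is semistable of degree $e$.*

*Proof.* For $i\in I_M$, let $\omega_i\in\mathbb Q\Phi_M$ be the sum of the fundamental weights in the orbit $i$. Then $\langle\omega_i,\alpha_j^\vee\rangle=\delta_{ij}$ and $\langle\omega_i,\lfloor d\rfloor\rangle\in(-1,0]$.

An element $e$ that maps to $d$ can be written uniquely as $\lfloor d\rfloor-\sum_{i\in I_M\setminus I_L}k_i\alpha_i^\vee$ with $k_i\in\mathbb Z$. We have $k_i\ge0$ if and only if $\langle\omega_i,e\rangle\le0$. So (b) is equivalent to
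$$e\mapsto d\quad\text{and}\quad\langle\omega_i,e\rangle\le0\ \text{ for all }i\in I_M\setminus I_L.\tag{3}$$
Now (a) implies (3) by (F1), and (c) implies (a) trivially. We prove that (3) implies (c) by induction on $|I_M\setminus I_L|$.

Put $z=s(e)-s(d)=\sum_{i\in I_M}z_i\alpha_i^\vee$. If $z=0$, the semistable $L$-bundle of degree $e$ induces $\mathcal F$ by (F1), and we are done. This includes the case $L=M$.

Suppose $z\neq0$, and choose an inner product invariant under $\Gamma$ and the absolute Weyl group. For $i\in I_L$ we have $(\alpha_i^\vee,z)=0$. For $i\notin I_L$ we have $z_i=\langle\omega_i,e\rangle\le0$. Since
$$0<(z,z)=\sum_{i\in I_M\setminus I_L}z_i\,(\alpha_i^\vee,z),$$
there is an $i\notin I_L$ whose simple roots are negative on $z$, and hence on $s(e)$.

Let $R_1\supset R$ be the standard parabolic whose Levi $L_1$ has $I_{L_1}=I_L\cup\{i\}$. The image $e_1$ of $e$ in $\pi_1(L_1)_\Gamma$ satisfies (3). By induction, $\mathcal F$ has an $(R_1,e_1)$-reduction. By Lemma 3.1, its $L_1$-bundle has an $(R\cap L_1,e)$-reduction. The preimage of this reduction is an $(R,e)$-reduction of $\mathcal F$. ∎

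## 4. The local computation

In this section and the next, $G$ is quasi-split. Fix $P$, $P'$ and $v\in W(M,M')$, and represent $v$ in $G(E)$. Put
$$Q=vP'v^{-1}=M_QU_Q,\qquad B'=vBv^{-1},\qquad L=M\cap M_Q,$$
$$R=(M\cap Q)\,U,\qquad R'=(M_Q\cap P)\,U_Q.$$

The conditions on $v$ say that $B\cap M=B'\cap M$ and $B\cap M_Q=B'\cap M_Q$. Hence $M\cap Q\subset M$ and $M_Q\cap P\subset M_Q$ are standard parabolics for these Borel subgroups. Both have Levi $L$, and their unipotent radicals are $M\cap U_Q$ and $M_Q\cap U$. Also $B\subset R$ and $B'\subset R'$, and both $R$ and $R'$ have Levi $L$.

Let $\Theta=\{\alpha\in\Phi^+:v^{-1}\alpha<0\}$. It contains no root of $M$ or of $M_Q$. So it consists of the roots $\alpha$ of $U$ such that $-\alpha$ is a root of $U_Q$. We claim that
$$\Psi_v=\Theta\cup\Phi_M^-\cup\Phi_{M_Q}^+,\qquad\text{and in particular }\ \Phi_L\subset\Psi_v.\tag{4}$$
The inclusion $\supset$ follows from the conditions on $v$. For the converse, a positive root of $M$ in $\Psi_v$ lies in $\Phi_Q\cap-\Phi_Q=\Phi_{M_Q}$. A negative root in $\Psi_v$ lies in $\Phi_P\cap\Phi^-=\Phi_M^-$. A root in $\Psi_v$ outside $\Phi_M\cup\Phi_{M_Q}$ lies in $\Theta$. This proves (4).

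**Lemma 4.1.** *Consider $G$-lattices at a closed point $x$. All identities below are in $\pi_1(L)$.*

1. *For every $\Lambda$, we have $h_{R'}(\Lambda)-h_R(\Lambda)\in\sum_{\alpha\in\Theta}\mathbb N\alpha^\vee$.*
2. *For every $\alpha\in\Theta$, there is a $\Lambda$ with $r_R\Lambda=o$ and $h_{R'}(\Lambda)=\alpha^\vee$.*
3. *If $(\Lambda,\Lambda')$ has relative position $\mu$, then $h_{R'}(\Lambda')-h_{R'}(\Lambda)\in\Omega(\mu)$.*
4. *For every $\eta\in\Omega(\mu)$, there is a $\Lambda'$ such that $(o,\Lambda')$ has relative position $\mu$ and $h_{R'}(\Lambda')=\eta$.*

*Proof.* By transitivity, $h_R$ and $h_{R'}$ are the images of $h_B$ and $h_{B'}$, which take values in $X_*(T)$. A computation in $\mathrm{SL}_2$ shows that, for suitably parametrized root subgroups,
$$u_\alpha(z)\in u_{-\alpha}(z^{-1})\,\alpha^\vee(z)\,G(\mathcal O_x)\qquad(z\in F_x\setminus\mathcal O_x).\tag{5}$$

(1) This is Arthur's positivity property [Ar]. Let $B_1,B_2\supset T$ be adjacent Borel subgroups over $F_x$, and let $\alpha$ be the root that is positive for $B_1$ and negative for $B_2$. Write $\Lambda=n\,\lambda(t^{-1})\,u_\alpha(z)\cdot o$, with $n$ in both unipotent radicals. Then $h_{B_1}(\Lambda)=\lambda$, and (5) gives
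$$h_{B_2}(\Lambda)=\lambda+\max(0,-\mathrm{ord}\,z)\,\alpha^\vee.$$
Sum these identities along a minimal gallery from $B$ to $B'$. The roots that occur are those of $\Theta$.

(2) Take $\Lambda=u_\alpha(t^{-1})\cdot o$ and use (5).

(3) and (4). Translating by an element of $B'(F_x)$, we may assume $\Lambda=o$. Now apply (F5) to $B'$. ∎

## 5. The main theorem

The following statement makes no dominance assumption on $d$ or $d'$.

**Theorem 5.1.** *Condition $(\star)$ holds if and only if there exist a $G$-bundle $\mathcal E$ with a $(P,d)$-reduction and a $G$-bundle $\mathcal E'$ with a $(P',d')$-reduction such that $\mathcal E\overset{\mu}{\rightsquigarrow}\mathcal E'$.*

In the notation of §4, translation by $v$ identifies $P'$-reductions with $Q$-reductions. A $(P',d')$-reduction becomes a $Q$-reduction whose $M_Q$-bundle is semistable of degree $vd'$. The floor of $vd'$, taken with respect to $B\cap M_Q$, is $v\lfloor d'\rfloor$.

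### Necessity

Trivialize the $P$-reduction of $\mathcal E$ at the generic point. Through the modification, this also trivializes $\mathcal E'$ there. The generic fibre of the $P'$-reduction is then a coset $gP'$ with $g\in G(F)$.

Since $H^0(X,\mathcal O)=E$, the field $E$ is algebraically closed in $F$. So $G_F$ has relative Weyl group $W$. The Bruhat decomposition gives $g\in P(F)\,v\,P'(F)$ for some $v\in W(M,M')$. Changing the trivialization by an element of $P(F)$, we may assume $g=v$.

Now $\mathcal E$ and $\mathcal E'$ are given by families $(\Lambda_x)$ and $(\Lambda'_x)$ that agree away from $\infty$ and have relative position $\mu$ at $\infty$. The $M$-bundle $(r_P\Lambda_x)$ is semistable of degree $d$, and the $M_Q$-bundle $(r_Q\Lambda'_x)$ is semistable of degree $vd'$. Put
$$e=\sum_xh_R(\Lambda_x),\qquad e'=\sum_xh_{R'}(\Lambda'_x)\qquad\text{in }\pi_1(L)_\Gamma.$$

By (2), these are the degrees of reductions of the two semistable bundles to $M\cap Q$ and to $M_Q\cap P$. Proposition 3.2 gives
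$$e=\lfloor d\rfloor-a,\qquad e'=v\lfloor d'\rfloor-a',\tag{6}$$
where $a$ and $a'$ are sums of positive coroots of $M$ and of $M_Q$ respectively. Parts 1 and 3 of Lemma 4.1 give
$$e'-e\in\Omega(\mu)+\sum_{\alpha\in\Theta}\mathbb N\alpha^\vee.$$

Since $v\lfloor d'\rfloor-\lfloor d\rfloor=(e'-e)+a'-a$, formula (4) shows that the relation in $(\star)$ holds in $\pi_1(L)_\Gamma$. The kernel of $Y\to\pi_1(L)_\Gamma$ is $\sum_{\alpha\in\Phi_L}\mathbb N\alpha^\vee$, and $\Phi_L\subset\Psi_v$. So the relation holds in $Y$.

### Sufficiency

Suppose that $v$ satisfies $(\star)$. By (4), we can write
$$v\lfloor d'\rfloor-\lfloor d\rfloor=\eta+\beta_1^\vee+\dots+\beta_k^\vee+a'-a.$$
Here $\eta\in\Omega(\mu)$, the $\beta_j$ lie in $\Theta$, and $a,a'$ are sums of positive coroots of $M$ and $M_Q$. Define $e,e'\in\pi_1(L)_\Gamma$ by (6). Then $e'-e=\eta+\sum_j\beta_j^\vee$.

**Step 1: local models.** Choose distinct closed points $x_0=\infty,x_1,\dots,x_k$. By parts 2 and 4 of Lemma 4.1, there are pairs of $G$-lattices $(A_j,A'_j)$ at $x_j$ such that:

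* $r_RA_j=o$ for all $j$;
* $(A_0,A'_0)$ has relative position $\mu$, and $h_{R'}(A'_0)=\eta$;
* for $j\ge1$, we have $A'_j=A_j$ and $h_{R'}(A'_j)=\beta_j^\vee$.

Let $\lambda_j$ be the relative position of the pair of $L$-lattices $(o,r_{R'}A'_j)$.

**Step 2: two semistable $L$-bundles.** Let $(\ell_x)$ be a family of $L$-lattices that represents the semistable $L$-bundle of degree $e$. Using (F3), modify it successively at $x_0,\dots,x_k$ with types $\lambda_0,\dots,\lambda_k$, keeping it semistable at each stage. The result $(\ell'_x)$ is semistable of degree $e'$.

The group $L(F_{x_j})$ acts transitively on pairs of $L$-lattices in relative position $\lambda_j$. Choose an element that carries $(o,r_{R'}A'_j)$ to $(\ell_{x_j},\ell'_{x_j})$, and let $(\Lambda_{x_j},\Lambda'_{x_j})$ be the image of $(A_j,A'_j)$ under it. At every other point $x$, let $\Lambda_x=\Lambda'_x$ be the $G$-lattice induced by $\ell_x=\ell'_x$.

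By equivariance,
$$r_R\Lambda_x=\ell_x,\qquad r_{R'}\Lambda'_x=\ell'_x\qquad\text{for all }x.\tag{7}$$
The two families agree away from $\infty$ and have relative position $\mu$ at $\infty$.

**Step 3: the semistable $M$-bundle and $M_Q$-bundle.** By Proposition 3.2, the semistable $M$-bundle of degree $d$ has a reduction to $M\cap Q$ whose $L$-bundle is semistable of degree $e$. By (F1), this $L$-bundle is isomorphic to $(\ell_x)$. Lifting the generic trivialization, we represent the semistable $M$-bundle by a family $(m_x)$ with $r_{M\cap Q}(m_x)=\ell_x$.

In the same way, we represent the semistable $M_Q$-bundle of degree $vd'$ by a family $(m'_x)$ with $r_{M_Q\cap P}(m'_x)=\ell'_x$.

**Step 4: gluing.** By (7), the lattices $m_x$ and $r_P\Lambda_x$ have the same retraction to $L$. So do $m'_x$ and $r_Q\Lambda'_x$. Hence there are elements
$$u_x\in(M\cap U_Q)(F_x),\qquad u'_x\in(M_Q\cap U)(F_x)$$
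with $m_x=u_x\,r_P\Lambda_x$ and $m'_x=u'_x\,r_Q\Lambda'_x$. We may take $u_x=u'_x=1$ for almost all $x$.

Put $g_x=u_xu'_x\in(P\cap Q)(F_x)$. Its image in $P/U=M$ is $u_x$, and its image in $Q/U_Q=M_Q$ is $u'_x$. Thus the two corrections do not interfere:
$$r_P(g_x\Lambda_x)=m_x,\qquad r_Q(g_x\Lambda'_x)=m'_x.$$

The bundle $\mathcal E=(g_x\Lambda_x)$ therefore has a $(P,d)$-reduction, and $\mathcal E'=(g_x\Lambda'_x)$ has a $(P',d')$-reduction. At each point both lattices were moved by the same element. So they still agree away from $\infty$ and have relative position $\mu$ at $\infty$. ∎

## 6. Proofs of Theorems A and B and Corollary D

**Theorem A(1).** Let $(P,d)$ be the HN datum of $\mathcal E$. By uniqueness of the HN reduction and (F1), any bundle with a $(P,d)$-reduction is isomorphic to $\mathcal E$. The same holds for $\mathcal E'$. Apply Theorem 5.1. ∎

**Theorem A(2).** An element $b_0$ exists because the basic elements of $B(G_{\rm ad})$ form the set $H^1(E,G_{\rm ad})$. Twisting by $\mathcal E_{b_0}$ is an equivalence between $G_{\rm ad}$-bundles and $G^*$-bundles. It preserves modifications and their types [Vi, §3.2].

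By part 1, it remains to show that $\mathcal E\overset{\mu}{\rightsquigarrow}\mathcal E'$ is equivalent to the degree condition together with $\mathcal E_{\rm ad}\overset{\mu_{\rm ad}}{\rightsquigarrow}\mathcal E'_{\rm ad}$. The forward implication is clear.

For the converse, the map $G(B_{\mathrm{dR}}^+)\to G_{\rm ad}(B_{\mathrm{dR}}^+)$ is surjective. So the modification of $\mathcal E_{\rm ad}$ lifts to a modification $\mathcal E''$ of $\mathcal E$ of type $\mu$. The bundles $\mathcal E''$ and $\mathcal E'$ have the same degree and the same adjoint bundle. These data determine the HN vector, so $\mathcal E''\cong\mathcal E'$. ∎

**Theorem B.** An $M_0$-bundle is isomorphic to $\mathcal F$ if and only if it has a $(P\cap M_0,d)$-reduction. So a $G$-bundle has a $P_0$-reduction with Levi bundle $\mathcal F$ if and only if it has a $(P,d)$-reduction. A modification of type $0$ is an isomorphism. Apply Theorem 5.1. ∎

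**Corollary D(1).** If $\mu'\le\mu$, then $\Omega(\mu')\subset\Omega(\mu)$, and $\mu'$ and $\mu$ have the same class in $\pi_1(G)$. Apply Theorem A. ∎

**Corollary D(2).** Write $\nu=s(d)$ and $\nu'=s(d')$ for the HN vectors. Let $\mathcal C\subset X_*(T)_{\mathbb R}$ be the convex hull of the absolute Weyl orbit of $\mu^\diamond$. It consists of the $y$ with $y_{\rm dom}\le\mu^\diamond$, and it contains the Galois average of each element of $\Omega(\mu)$.

Take $v$ as in $(\star)$ and put $z=v\nu'-\nu$. By (4), both $\lfloor d\rfloor-\nu$ and $v(\nu'-\lfloor d'\rfloor)$ lie in the cone spanned by the coroots of $\Psi_v$. The set $\Psi_v$ is $\Gamma$-stable. So $(\star)$ gives
$$z=\eta+\sum_{\alpha\in\Psi_v}c_\alpha\alpha^\vee,\qquad\eta\in\mathcal C,\quad c_\alpha\ge0.$$

The absolute Weyl group of $L$ fixes $z$. Averaging over it, we may assume $c_\alpha=0$ for $\alpha\in\Phi_L$. All other $\alpha\in\Psi_v$ satisfy $\langle\alpha,z\rangle<0$. If $wz$ is dominant, then $w\alpha<0$ for these $\alpha$, so $wz\le w\eta\le\mu^\diamond$. Thus $z\in\mathcal C$.

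Finally, suppose that $y-\nu\in\mathcal C$ and $\langle\alpha,y\rangle<0$ for some $\alpha>0$. Since $\langle\alpha,\nu\rangle\ge0$, the point $s_\alpha y-\nu$ lies on the segment from $y-\nu$ to $s_\alpha(y-\nu)$. Hence it lies in $\mathcal C$. Finitely many such reflections take $y=v\nu'$ to $\nu'$, so $\nu'-\nu\in\mathcal C$. ∎

## 7. Vector bundles

*Proof of Theorem C.* Fix $v\in W(M,M')$. For $a\in\{1,\dots,n\}$, let $i(a)$ be the block of $M$ containing $a$, and let $j(a)$ be the block of $M'$ containing $v^{-1}(a)$. Put
$$n_{ij}=\#\{a:\ i(a)=i,\ j(a)=j\}.$$
This is the usual bijection between $W(M,M')$ and the matrices in the theorem.

Write $a\preceq b$ if $i(a)\le i(b)$ and $j(a)\ge j(b)$. Then $\Psi_v$ consists of the roots $\epsilon_a-\epsilon_b$ with $a\preceq b$ and $a\neq b$. The upward closed subsets of $\{1,\dots,n\}$ are exactly the sets
$$A_S=\{a:(i(a),j(a))\in S\},\qquad S\text{ a staircase}.$$

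Put $\delta=v\lfloor d'\rfloor-\lfloor d\rfloor$, and write $\delta(A)=\sum_{a\in A}\delta_a$. The first $p$ entries of block $i$ of $\lfloor d\rfloor$ sum to $\lfloor\lambda_ip\rfloor$. The last $q$ entries of block $j$ of $\lfloor d'\rfloor$ sum to $\lceil\lambda'_jq\rceil$.

By minimality of $v$, the set $A_S$ meets each block of $M$ in an initial segment, and $v^{-1}A_S$ meets each block of $M'$ in a final segment. So the left side of (1) equals $\delta(A_S)$.

Suppose that $(\star)$ holds for $v$. Each root in $\Psi_v$ has total sum $0$ and has sum at most $0$ on $A_S$. Each element of $\Omega(\mu)$ has total sum $\sum\mu_a$ and has sum at most $\mu_1+\dots+\mu_{n(S)}$ on $A_S$. This gives the degree condition and (1).

Conversely, assume the degree condition and (1). Among the vectors
$$\eta=\delta-\sum_{a\preceq b,\ a\ne b}c_{ab}(\epsilon_a-\epsilon_b),\qquad c_{ab}\in\mathbb N,$$
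choose one that minimizes $\sum\eta_a^2$. We show that $\eta\in\Omega(\mu)$.

Draw an arrow $a\to b$ if $a\preceq b$ or $c_{ba}>0$. If there is a path from $a$ to $b$, then adjusting the coefficients along a simple path shows that $\eta-\epsilon_a+\epsilon_b$ is also of the allowed form. Minimality then gives $\eta_a\le\eta_b+1$.

Fix $k\in\mathbb Z$. Let $A$ consist of the indices $a$ with $\eta_a>k$, together with all indices reachable from them. Then $\eta_a\ge k$ on $A$ and $\eta_a\le k$ off $A$. Since no arrow leaves $A$, the set $A$ is upward closed, and $c_{ab}=0$ whenever exactly one of $a,b$ lies in $A$. Hence $\eta(A)=\delta(A)$, and (1) gives
$$\sum_a\max(\eta_a-k,0)=\delta(A)-k|A|\le\sum_{a=1}^{|A|}(\mu_a-k)\le\sum_a\max(\mu_a-k,0).$$

Taking $k=\mu_m$ shows that any $m$ entries of $\eta$ sum to at most $\mu_1+\dots+\mu_m$. The total sums agree by the degree condition. So $\eta\in\Omega(\mu)$. ∎

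**Example 7.1.** Let $\mathcal E=\mathcal O(1/4)\oplus\mathcal O^4$, $\mathcal E'=\mathcal O(2/3)\oplus\mathcal O(3/5)$ and $\mu=(1^4,0^4)$. For the matrix $\left(\begin{smallmatrix}2&2\\1&3\end{smallmatrix}\right)$, the four non-empty proper staircases give
$$1\le1,\qquad2\le3,\qquad3\le4,\qquad4\le4.$$
So $\mathcal E\overset{\mu}{\rightsquigarrow}\mathcal E'$, as found by induction in [H3, §1.1]. The matrix $\left(\begin{smallmatrix}3&1\\0&4\end{smallmatrix}\right)$, which corresponds to $v=1$, would require $5\le4$. Thus one cannot restrict $(\star)$ to $v=1$.

**Example 7.2.** Let $\mathcal E=\mathcal O(1)\oplus\mathcal O(1/2)\oplus\mathcal O$, $\mathcal E'=\mathcal O(3/2)\oplus\mathcal O(1/2)$ and $\mu=(1,1,0,0)$. The degree condition holds, and $\nu'-\nu=(\tfrac12,1,0,\tfrac12)$ satisfies Corollary D(2). Nevertheless every matrix fails (1):

* If $n_{31}=1$, then $S=\{(3,1)\}$ requires $2\le1$.
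* If $n_{12}=1$, then the complement of $\{(1,2)\}$ requires $3\le2$.
* Otherwise $n_{11}=n_{21}=n_{22}=n_{32}=1$, and $S=\{(2,1),(3,1)\}$ requires $2\le1$.

So this Newton stratum is empty.
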